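# Microwave Package Design with Dark Box Modes for Wafer-Scale Superconducting Quantum Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The box modes of a qubit package fall into the qubit band as the processor grows. Present wafer-scale packages raise them with pillars that pass through the wafer. Here, we show that they can be decoupled instead. If the layers above the circuit repeat those below it in the same order, every low-lying box mode has exactly zero coupling to every planar circuit, for any package size and outline. This takes one bare wafer on the lid. For 275 µm silicon and package heights of 2 mm and 4 mm, no coupled package mode exists below 36 GHz and 23 GHz, respectively. We derive size-independent bounds on the spectrum of the loaded package, on crosstalk, and on loss. For a representative transmon without an on-chip ground plane, the 4 mm package with a non-reflecting rim supports lifetimes above 100 ms, including ±10 µm assembly errors. All results are analytic.

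---

A microwave package shields a superconducting processor, but its resonances cause qubit decay, dephasing, and crosstalk. Huang, Lienhard *et al.* [1] built a package for a 5 mm chip that is free of spurious modes up to 11 GHz. They estimated that four higher modes still limit the qubit lifetime to 384 µs. Larger chips make the problem worse, because the lowest box-mode frequency falls as the inverse width of the package.

The established remedy is an array of pillars or vias that short the lid to the floor. Spring *et al.* described such arrays with a plasma model [2] and simulated a 34.3 GHz cutoff for a 2 mm pitch [3]. Kennedy *et al.* [4] used pillars to package more than 500 qubits on a 3-inch wafer. Their simulations give a lowest mode at 11.8 GHz and a package-limited lifetime of 20 ms, not counting loss in the pillar joints. Each pillar needs a hole in the wafer, clearance for thermal contraction, and a low-loss seam near the qubits.

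Microwave engineering suggests another route. A mirror-symmetric stripline does not excite the parallel-plate mode, whereas a stripline in an inhomogeneous dielectric generally does [5,6]. Mirror symmetry, however, puts a second substrate in contact with the junctions. Added dielectric layers have also been tuned to suppress the surface wave of a printed antenna [7] and the leakage of a printed line [8]. We do not claim the idea of such a null as new.

Here, we give a stack for which the null is exact at all frequencies while the circuit faces vacuum. Without any pillars, it gives a larger band free of coupled package modes than those reported in Refs. [1,3,4], and it does so at any lateral size. Our bounds follow from the full Maxwell equations and include all modes. We report no measurements or simulations, and our numbers are evaluations of the formulas below.

Section I defines the package. We treat modes, signals, and materials in Secs. II–IV and discuss the scope of the design in Sec. V.

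## I. Qubit Microwave Environment

The package occupies $\mathcal D\times(-b,b)$ and has perfectly conducting walls. Losses are added in Sec. IV. The outline $\mathcal D$ is any bounded, connected Lipschitz region of the plane. Holes in $\mathcal D$ represent posts, which are allowed but not needed.

The substrate has thickness $t$ and permittivity $\epsilon=n^2>1$. It is suspended a distance $h$ above the floor, and $b=h+t$. A bare copy of it, the *cover*, lies against the lid:

| Height | Layer | $\epsilon_r(z)$ |
|---|---|---|
| $h<z<b$ | cover | $\epsilon$ |
| $0<z<h$ | vacuum | 1 |
| $z=0$ | circuit | |
| $-t<z<0$ | substrate | $\epsilon$ |
| $-b<z<-t$ | vacuum | 1 |

The stack has no mirror plane. It obeys

$$\epsilon_r(z+b)=\epsilon_r(z),\qquad -b<z<0. \tag{1}$$

A *planar circuit* is any pattern of thin films, junctions, and ports that carries a tangential sheet current $\mathbf J$ at $z=0$. Let $\mathbf e_m$ be the modes of the package with both wafers but no circuit, with frequencies $\omega_m>0$ and $\epsilon_0\int\epsilon_r|\mathbf e_m|^2=1$. In the generalized Coulomb gauge [9], the vector potential is $\sum_m a_m\mathbf e_m$ and the Lagrangian is

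$$\mathcal L=\mathcal L_{\rm circ}+\sum_m\Big(\tfrac12\dot a_m^2-\tfrac12\omega_m^2a_m^2+a_m\,g_m[\mathbf J]\Big),\qquad g_m[\mathbf J]=\int_{z=0}\mathbf J\cdot\mathbf e_m . \tag{2}$$

The term $\mathcal L_{\rm circ}$ contains the electrostatic energy and the inductive elements, including the full Josephson nonlinearity. It does not involve $a_m$.

We call a mode *dark* if its tangential electric field vanishes on the whole plane $z=0$, and *bright* otherwise. A dark mode is a free oscillator in Eq. (2) for every circuit. It causes no Purcell decay, ac-Stark shift, photon dephasing, or crosstalk, even when it is resonant with a qubit.

## II. Package Modes

### A. Box Modes

**Result 1.** *For every outline $\mathcal D$, all package modes below $\omega_c=ck_c$ are dark, where $k_c$ is the smallest positive root of*

$$\tan(k_ch)\tan(nk_ct)=\frac{2n}{n^2+1}. \tag{3}$$

To show this, we separate Maxwell's equations in the standard way [10]. By the Hodge decomposition, vector fields on $\mathcal D$ have an orthonormal basis with three kinds of element $\mathbf f$:

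- TM fields $\nabla u/q$, where $u$ is a Dirichlet eigenfunction of $-\nabla^2$ with eigenvalue $q^2$;
- TE fields $\hat z\times\nabla v/q$, where $v$ is a nonconstant Neumann eigenfunction;
- one harmonic field per post, which we count as TE with $q=0$.

Since $\epsilon_r$ depends only on $z$, different basis elements do not mix. With time dependence $e^{-i\omega\tau}$, $k=\omega/c$, and $\mathbf H_t=\psi(z)\,\hat z\times\mathbf f$, the equations are

$$\text{TM:}\quad \mathbf E_t=\frac{w\,\mathbf f}{i\omega\epsilon_0},\quad E_z=\frac{q\psi u}{i\omega\epsilon_0\epsilon_r},\quad w'=\Big(\frac{q^2}{\epsilon_r}-k^2\Big)\psi,\quad \psi'=\epsilon_r w, \tag{4}$$

$$\text{TE:}\quad \mathbf E=i\omega\mu_0\,w\,\mathbf f,\quad w'=\psi,\quad \psi'=(q^2-\epsilon_rk^2)\,w. \tag{5}$$

Both $w$ and $\psi$ are continuous, and $w(\pm b)=0$. These are regular Sturm–Liouville problems for $k^2$, with Rayleigh quotients

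$$\text{TM:}\ \ \frac{\int(\psi'^2+q^2\psi^2)/\epsilon_r}{\int\psi^2},\qquad \text{TE:}\ \ \frac{\int(w'^2+q^2w^2)}{\int\epsilon_rw^2}.$$

Every eigenvalue is therefore nondecreasing in $q$.

Let $M$ be the matrix that carries $(w,\psi)$ from $z=-b$ to $z=0$. It has unit determinant. By Eq. (1), the same matrix carries $(w,\psi)$ from $0$ to $b$. Starting from $(0,1)$ at the floor gives

$$w(0)=M_{12},\qquad w(b)=2M_{12}\,\Delta,\qquad \Delta=\tfrac12(M_{11}+M_{22}). \tag{6}$$

This is the two-period case of Abelès's identity for periodic stacks [11]. Dark modes are zeros of $M_{12}$, and bright modes are zeros of $\Delta$. Multiplying the two layer matrices gives

$$\Delta(q,k)=\cosh\kappa_0h\,\cosh\kappa_1t+\tfrac12(\eta+\eta^{-1})\sinh\kappa_0h\,\sinh\kappa_1t, \tag{7}$$

where $\kappa_0^2=q^2-k^2$ and $\kappa_1^2=q^2-\epsilon k^2$. Here $\eta=\kappa_1/\kappa_0$ for TE and $\eta=\kappa_1/(\epsilon\kappa_0)$ for TM. At $q=0$ both reduce to

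$$\Delta_0(k)=\cos kh\,\cos nkt-\tfrac12(n+n^{-1})\sin kh\,\sin nkt,$$

whose first zero is $k_c$. Three cases now exhaust the modes.

*TE modes.* At $q=0$ the ground state has no node, so $M_{12}\ne0$ and its eigenvalue is the first zero of $\Delta_0$. Monotonicity in $q$ places all TE modes at $k\ge k_c$.

*Higher TM modes.* At $q=0$ the lowest TM eigenvalue is zero. For any other eigenvalue, $w$ is a nonzero solution of $-w''=k^2\epsilon_rw$ with $w(\pm b)=0$, which is the TE problem. All TM branches except the lowest therefore have $k\ge k_c$.

*The lowest TM branch, TM$_0$.* For a given $q$, take the ground state $\psi>0$ of the lower half with $w(-b)=w(0)=0$. Extend it to the upper half by

$$\psi(z+b)=\frac{\psi(0)}{\psi(-b)}\,\psi(z).$$

By Eq. (1), the extension solves Eq. (4), has continuous $w$ and $\psi$, and has $w(b)=0$. It is positive, so it is the ground state of the full stack. Since $w(0)=0$, it is dark. This proves Result 1.

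The cutoff is sharp. The lowest TE branch is bright and tends to $\omega_c$ as the package is enlarged. Moreover, any post creates a $q=0$ mode at exactly $\omega_c$, so no pillar array in this stack can do better. Table I lists two designs.

**Table I.** Two designs for silicon with $\epsilon=11.45$ and $t=0.275$ mm, the wafer thickness of Ref. [1]. The last four rows are lower bounds that hold at any lateral size.

| | Design A | Design B |
|---|---|---|
| Gap $h$ (mm) | 0.725 | 1.725 |
| Package height $2b$ (mm) | 2 | 4 |
| $k_c$ (mm$^{-1}$), Eq. (3) | 0.769 | 0.487 |
| Lowest bright package mode (GHz) | 36.6 | 23.2 |
| Bright mode $N+1$ of an $N$-junction array (GHz), Sec. II C | 20.6 | 14.0 |
| Crosstalk decay at 5 GHz (dB/mm), Sec. III B | 6.6 | 4.1 |

### B. Matching Condition

Now let the two halves be arbitrary layered stacks. At fixed $k$, let $\beta$ and $(w_0,\psi_0)$ be the propagation constant and profile of the TM$_0$ wave of the full stack. Let $\beta_\pm$ and $(w_\pm,\psi_\pm)$ be those of the upper and lower halves, each closed by metal at $z=0$. Take all three profiles positive, with $\int\psi^2/\epsilon_r=1$.

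**Result 2.** *The TM$_0$ wave is dark if and only if $\beta_+=\beta_-$. In general,*

$$w_0(0)^2\le\frac{(\beta_+^2-\beta_-^2)^2}{8\,\psi_+(0)\psi_-(0)}. \tag{8}$$

Equation (4) gives $(w_0\psi_\pm-w_\pm\psi_0)'=(\beta^2-\beta_\pm^2)\psi_0\psi_\pm/\epsilon_r$. Integrate over each half, set $x_\pm=\int\psi_0\psi_\pm/\epsilon_r>0$, and eliminate $\beta$. This gives

$$\beta_+^2-\beta_-^2=w_0(0)\Big(\frac{\psi_+(0)}{x_+}+\frac{\psi_-(0)}{x_-}\Big).$$

The bracket is positive, which proves the first statement. Bessel's inequality gives $2x_+x_-\le x_+^2+x_-^2\le1$. The square of the bracket is thus at least $8\psi_+(0)\psi_-(0)$, which proves Eq. (8).

With only vacuum above the substrate, $\beta_+=k<\beta_-$. Every TM$_0$ box mode of such a stack is bright, whatever the gaps.

### C. Chip-Based Modes

Metal on the wafer could pull bright modes below $\omega_c$, so we next bound the spectrum with the circuit present. We linearize the junctions and drop the dark oscillators from Eq. (2).

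Let $S[\mathbf J]$ be twice the electrostatic energy of the charge density $\nabla\cdot\mathbf J$. Let $L_k[\mathbf J]\ge0$ be twice the kinetic and junction inductive energy, and define

$$L_0[\mathbf J]=L_k[\mathbf J]+\sum_m g_m[\mathbf J]^2/\omega_m^2 .$$

The forms $S$ and $L_0$ are the quasi-static model of the circuit, which has no retardation and no package modes.

**Result 3.** *Suppose there are $N$ linear conditions such that every circuit current $\mathbf J$ obeying them has the same divergence as a circuit current $\tilde{\mathbf J}$ with $L_0[\tilde{\mathbf J}]\le S[\mathbf J]/\Omega^2$. Then the loaded package has at most $N$ bright modes with*

$$0<\omega<\omega_*=\big(\Omega^{-2}+\omega_c^{-2}\big)^{-1/2}. \tag{9}$$

This bound is of Dunkerley's type [12] and is proved in Appendix A. One may take $\Omega$ to be the $(N+1)$th nonzero quasi-static frequency, with orthogonality to the lower modes as the conditions. Every low-lying bright mode is thus accounted for by the circuit itself.

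The bound can be made explicit. Take any number of perfectly conducting circular pads of radius $R$, joined by $N$ lumped junctions or inductors. Let their centers be at least $2.2R$ from one another and $1.1R$ from the side walls. Appendix B shows that Result 3 holds with

$$\Omega^2=\frac{2c^2}{b\Lambda},\qquad \Lambda=2.15\,(\epsilon+2)R+0.8\,R^2/h. \tag{10}$$

Table I uses $R=0.25$ mm. In design A, a wafer of $N$ such transmons has no bright resonance below 20.6 GHz besides its $N$ qubit modes, for every $N$.

## III. Control and Readout Signals

### A. Field Confinement

Let a sheet current oscillate at $\omega<\omega_c$, and let $(\mathbf E,\mathbf H)$ be the field it drives. We use the energy norms $\|\mathbf E\|^2=\epsilon_0\int\epsilon_r|\mathbf E|^2$ and $\|\mathbf H\|^2=\mu_0\int|\mathbf H|^2$. The subscript $>r$ restricts an integral to lateral distances greater than $r$ from the current.

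**Result 4.** *For every outline, every current, and all $r,d>0$,*

$$\|\mathbf H\|_{>r}\le\frac{\|\mathbf H\|}{\cosh\gamma r},\qquad \|\mathbf E\|_{>r+d}\le\xi\,\|\mathbf H\|_{>r}, \tag{11}$$

*where $\gamma=\sqrt{k_c^2-k^2}$ and $\xi=1+2/(kd)$.*

We use the finite-propagation-speed method of Ref. [13]. Let $\mathcal B=\nabla\times\epsilon_r^{-1}\nabla\times$ with conducting-wall boundary conditions. By Eq. (2), $\mathbf H$ is a sum of bright modes, on which $\mathcal B\ge k_c^2$. Away from the current, $\mathcal B\mathbf H=k^2\mathbf H$.

Take a smooth field $\mathbf G$ compactly supported beyond distance $r$, and set

$$\mathbf G(\sigma)=\cos\!\big(\sigma\sqrt{\mathcal B-k_c^2}\,\big)\mathbf G .$$

This solves the wave equation $\partial_\sigma^2\mathbf G+\mathcal B\mathbf G=k_c^2\mathbf G$, whose propagation speed is at most 1 because $\epsilon_r\ge1$. Hence $\mathbf G(\sigma)$ vanishes near the current for $\sigma\le r$. On that interval, $F(\sigma)=\langle\mathbf G(\sigma),\mathbf H\rangle$ obeys $F''=\gamma^2F$ and $F'(0)=0$, so

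$$F(r)=\cosh(\gamma r)\,\langle\mathbf G,\mathbf H\rangle .$$

Moving the cosine onto $\mathbf H$, where its argument is real, gives $|F(r)|\le\|\mathbf G\|\|\mathbf H\|$. Taking the supremum over $\mathbf G$ proves the first inequality.

For the second, let $\chi$ rise linearly from 0 to 1 between distances $r$ and $r+d$. Test $\mathcal B\mathbf H=k^2\mathbf H$ against $\chi^2\mathbf H$ and use $\nabla\times\mathbf H=-i\omega\epsilon_0\epsilon_r\mathbf E$. This gives

$$\|\chi\mathbf E\|^2\le\|\mathbf H\|_{>r}^2+\frac{2}{kd}\,\|\chi\mathbf E\|\,\|\mathbf H\|_{>r},$$

and therefore $\|\chi\mathbf E\|\le\xi\|\mathbf H\|_{>r}$.

### B. Crosstalk

Consider two currents, such as those of a drive line and a qubit, separated by $r>3d$. Their mutual impedance is defined by $Z_{12}I_1I_2=-\int\mathbf J_2\cdot\mathbf E_1$, and their geometric inductances by $L_iI_i^2=\|\mathbf H_i\|^2$. Equations (2) and (B1) give

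$$L_iI_i^2\le\tfrac12\mu_0b\,(1-k^2/k_c^2)^{-2}\int|\mathbf J_i|^2,$$

independently of the outline.

Let $\chi$ rise from 0 to 1 between distances $(r-d)/2$ and $(r+d)/2$ from the first current. Lorentz reciprocity gives

$$\Big|\int\mathbf J_2\cdot\mathbf E_1\Big|=\Big|\int\nabla\chi\cdot(\mathbf E_1\times\mathbf H_2-\mathbf E_2\times\mathbf H_1)\Big| .$$

The ramp lies at least $(r-d)/2$ from both currents. Applying Eq. (11) at distance $(r-3d)/2$ yields

$$|Z_{12}|\le\frac{8c\,\xi}{d}\sqrt{L_1L_2}\;e^{-\gamma(r-3d)}. \tag{12}$$

Exponential decay, which the plasma model predicts for pillar arrays [2], therefore holds here without pillars. The guaranteed rates in Table I are lower than the 12.5 dB/mm predicted for the dense array of Ref. [3].

### C. Interposer-Based Modes

A real package has an interposer, connectors, and seams at its rim, and their resonances are hard to list. Equation (11) bounds their combined effect.

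Let $X$ be a bright mode of a lossless linearized circuit in the ideal package, with $\omega<\omega_c$. Normalize it to unit energy norm, including the inductive elements. Equipartition gives $\|\mathbf H\|^2\le\frac12$. Replace everything farther than $r+2d$ from the circuit by *any* passive linear structure, and let $\chi$ fall from 1 to 0 between $r+d$ and $r+2d$.

The field $\chi Xe^{-i\omega\tau}$ solves the modified problem up to the sources $\nabla\chi\times\mathbf H$ and $\nabla\chi\times\mathbf E$. Their energy norm is at most $(c/d)\sqrt{1+\xi^2}\,\|\mathbf H\|_{>r}$. In a passive system, the norm of the response grows no faster than the norm of the source. The true evolution $X(\tau)$ of the initial state $\chi X$ therefore obeys

$$\|X(\tau)-\chi Xe^{-i\omega\tau}\|\le\Gamma_{\rm rim}\,\tau,\qquad \Gamma_{\rm rim}=\frac{c\,\xi}{d\cosh\gamma r}. \tag{13}$$

This covers even a lossless hidden mode tuned to the qubit, which makes the required margin large. For design A at 5 GHz, $d=2$ mm and $r=38$ mm give $\Gamma_{\rm rim}<1\ \mathrm s^{-1}$. The margin does not grow with the number of qubits. Decay along a line that runs out to the rim is a separate channel, set by the circuit design.

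## IV. Package Materials and Tolerances

We now bound the package-limited lifetime. We take the stack to be laterally unbounded, which represents a non-reflecting rim. As in Refs. [1,4], each loss is evaluated to leading order from the lossless fields, and the rates are added.

The qubit mode enters only through its frequency and the ratio

$$\frac{\ell^2}{L}\equiv\frac{\big(\int|\mathbf J|\,d^2x\big)^2}{2W},$$

where $W$ is its energy and $\mathbf J$ is its peak current, including any current induced on nearby metal. For a lumped transmon, $L$ is the junction inductance and $\ell$ is the mean length of the current path. We write $\mathcal V=\ell^2/(\omega^2L\epsilon_0)$.

### A. Material Losses

A current component $j\mathbf f$ imposes $\psi(0^-)-\psi(0^+)=j$ and leaves $w$ continuous. If $\psi=\alpha$ at the floor and $\psi=\alpha'$ at the lid, the states on the two sides of the circuit are $\alpha(M_{12},M_{22})$ and $\alpha'(-M_{12},M_{11})$. Hence

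$$\alpha=-\alpha'=\frac{j}{2\Delta(q,k)}. \tag{14}$$

Appendix C shows that $\Delta(q,k)\ge\Delta(q,0)\Delta_0(k)>0$ for $k<k_c$. The field thus has no pole at real $q$, and the qubit does not radiate. The same appendix integrates Eq. (14) to obtain the following bounds.

**Result 5.** *Let the lid and floor have surface resistance $R_s$ and an oxide of thickness $t_{\rm ox}$ and permittivity $\epsilon_{\rm ox}$. For any planar mode below $\omega_c$, the conductor loss rate and the participation ratios of the cover and the oxides obey*

$$\Gamma_{\rm cond}\le\frac{R_s\ell^2\ln2}{4\pi Lb^2\Delta_0^2},\qquad p_{\rm cover}\le p_1+p_2,\qquad p_{\rm ox}\le\frac{2\epsilon\,t_{\rm ox}}{\epsilon_{\rm ox}t}\,p_1, \tag{15}$$

*where*

$$p_1=\frac{7\zeta(3)\,\mathcal V}{256\pi\epsilon^2h^3\Delta_0^2},\qquad p_2=\frac{\epsilon k^4t^3\,\mathcal V\ln2}{24\pi h^2\Delta_0^2}.$$

A participation ratio $p$ contributes the rate $\omega p\tan\delta$.

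### B. Assembly Errors

If the two halves differ, the qubit radiates into the TM$_0$ wave, which is the only wave that propagates at 5 GHz in either design. Integrating $(w\psi_0-w_0\psi)'$ across the stack gives

$$\int\frac{\psi\psi_0}{\epsilon_r}=-\frac{j\,w_0(0)}{q^2-\beta^2}.$$

The pole term of $w(0)$ is therefore $-j\,w_0(0)^2/(q^2-\beta^2)$. With the outgoing condition $\beta^2\to\beta^2+i0$, the radiated power is

$$-\tfrac12\,\mathrm{Re}\int\mathbf J^*\cdot\mathbf E=\frac{w_0(0)^2}{16\pi\omega\epsilon_0}\int_0^{2\pi}|j(\beta,\theta)|^2\,d\theta,$$

where $j(q,\theta)$ is the longitudinal Fourier component of $\mathbf J$. Equations (C2) and (8) then give

$$\Gamma_{\rm rad}\le\frac{\omega\mathcal V}{8}\,w_0(0)^2\le\frac{\omega\mathcal V\,(\beta_+^2-\beta_-^2)^2}{64\,\psi_+(0)\psi_-(0)}. \tag{16}$$

The leakage is quadratic in the mismatch. Appendix D bounds it for laterally uniform errors of ±1 µm in each wafer thickness and ±10 µm in each gap. The latter is the machining tolerance quoted in Ref. [3].

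### C. Lifetime Budget

**Table II.** Upper bounds on decay rates in s$^{-1}$. We assume a 5 GHz qubit with $L=10$ nH and $\ell=0.5$ mm, so that $\mathcal V=2.861$ mm³. The material constants are assumed values for machined aluminum and silicon, and each material rate is proportional to its loss constant.

| Channel | Assumption | Design A | Design B |
|---|---|---|---|
| Lid and floor | $R_s=3\ \mu\Omega$ | 4.4 | 1.2 |
| Cover | uniform $\tan\delta=10^{-6}$ | 19.7 | 1.6 |
| Wall oxide | 3 nm, $\epsilon_{\rm ox}=10$, $\tan\delta=0.1$ | 49.1 | 3.9 |
| Leakage | ±10 µm gaps, ±1 µm wafers | 18.4 | 2.3 |
| Total | | 91.6 | 9.0 |
| **Lifetime limit** | | **> 10 ms** | **> 110 ms** |

Design B nearly doubles the clean band of the wafer-scale package of Ref. [4]. Its lifetime bound also exceeds the 20 ms estimated there and the 384 µs of Ref. [1]. Those figures concern built packages with other qubit geometries and with wiring in place, so the lifetime comparison is not like for like.

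A direct comparison is to remove the cover and keep everything else. Let $\bar b=h+t/\epsilon$. To leading order in $k$, the profile $\psi_0$ is constant and $\beta^2=2bk^2/(b+\bar b)$, so

$$w_0(0)^2=\frac{k^4b^2(b-\bar b)^2}{(b+\bar b)^3}.$$

For a short dipole, the first inequality in Eq. (16) is an equality. Radiation alone then limits the lifetime to about 60 µs in design A and 150 µs in design B.

## V. Conclusion

Repeating the substrate and its vacuum gap above the circuit makes the entire TM$_0$ family of box modes dark. The coupled modes begin at a frequency fixed by the vertical stack. The clean band, the crosstalk length, and the loss bounds are then independent of the lateral size, with no holes in the wafer and no seams near the qubits.

The design has three limits.

1. It suits circuits that use the package as their ground. A wafer-wide ground film leaves the dark modes dark, but it is itself a large resonator and lowers $\Omega$ in Eq. (9). Such a film still needs vias.
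2. The decoupling is exact for one thin circuit plane. Air bridges, vertical pins, and back-side resonators lie outside this model.
3. Table II assumes uniform errors and a non-reflecting rim. It does not cover wafer bow. With both a mismatch and a reflecting rim, box modes regain a coupling proportional to $w_0(0)$, and accidental resonances must be avoided.

A hidden-mode survey [1,14] of one device with and without the cover would test the design. The box-mode Stark shifts scale as $w_0(0)^2$, so each should pass through zero as the lid height is tuned through $\beta_+=\beta_-$.

## Appendix A: Mode counting

For a mode of frequency $\omega>0$, the equations of motion from Eq. (2) are

$$(\omega_m^2-\omega^2)a_m=g_m[\mathbf J],\qquad S(\mathbf J',\mathbf J)=\omega^2\Big(L_k(\mathbf J',\mathbf J)+\sum_m g_m[\mathbf J']\,a_m\Big)$$

for all circuit currents $\mathbf J'$. Set $y_m=g_m[\mathbf J]-\omega_m^2a_m$. The equations then say that $U-\omega^2T$ is stationary in $(\mathbf J,y)$, where

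$$U=S[\mathbf J]+\sum_my_m^2,\qquad T=L_k[\mathbf J]+\sum_m\frac{(g_m[\mathbf J]-y_m)^2}{\omega_m^2}.$$

The sums run over bright modes, so $\omega_m\ge\omega_c$.

Suppose $N+1$ independent modes lie in $(0,\omega_*)$. Their span contains a nonzero $(\mathbf J,y)$ that obeys the $N$ conditions, and it has $U<\omega_*^2T$.

The vector $(\tilde{\mathbf J}-\mathbf J,0)$ carries no charge, so it is a null vector of $U$. It is therefore $T$-orthogonal to every mode with $\omega>0$, and $T(\mathbf J,y)\le T(\tilde{\mathbf J},y)$. The triangle and Cauchy–Schwarz inequalities give

$$\sqrt{T(\tilde{\mathbf J},y)}\le\sqrt{L_0[\tilde{\mathbf J}]}+\frac{|y|}{\omega_c}\le\frac{\sqrt{S[\mathbf J]}}{\Omega}+\frac{|y|}{\omega_c}\le\frac{\sqrt U}{\omega_*}.$$

This contradicts $U<\omega_*^2T$ and proves Result 3.

## Appendix B: Transmon array

*Inductance.* For every sheet current,

$$\sum_m\frac{g_m[\mathbf J]^2}{\omega_m^2}\le\frac{\mu_0b}{2}\int|\mathbf J|^2 . \tag{B1}$$

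The left side is $\mu_0\int|\mathbf H|^2$ in the limit $k\to0$, so it suffices to check one component with $j=1$. For TE, $\int(\psi^2+q^2w^2)\,dz=\tanh(qb)/(2q)\le b/2$. For TM,

$$M_{11}=\cosh qh\cosh qt+\epsilon^{-1}\sinh qh\sinh qt,$$

and $M_{22}$ is the same with $\epsilon$ in place of $\epsilon^{-1}$. By Eq. (14), $x=|\psi(0^+)|=M_{11}/(2\Delta)\le\frac12$ and $\psi(0^-)=1-x$.

In each layer, $|\psi|$ is convex and grows toward the circuit. It is at most $x$ in the upper half, and also in the lower gap because $\cosh qh\le M_{11}$. In the substrate it lies below the straight line from $x$ to $1-x$. Thus

$$\int\psi^2dz\le(b+h)x^2+\tfrac13t\,(1-x+x^2).$$

The right side is convex in $x$ and equals $t/3$ at $x=0$ and $b/2$ at $x=\frac12$. This proves Eq. (B1).

*Choice of current.* In the rest of this appendix, $\|\cdot\|$ is the ordinary $L^2$ norm in the plane. The $N$ conditions are that each lumped element carries no current, so $\mathbf J$ is confined to the pads. On each pad, let $\tilde{\mathbf J}=\nabla\phi$ be the orthogonal projection of $\mathbf J$ onto gradients. It has the same divergence as $\mathbf J$, and $L_k[\tilde{\mathbf J}]=0$. Choose $\phi$ to have zero mean on each pad edge.

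*Extension in the plane.* Extend $\phi$ harmonically to zero at radius $1.1R$, and call the result $\tilde\phi$. The extensions from different pads do not overlap.

An edge harmonic $f_\nu e^{i\nu\theta}$ with $\nu\ne0$ has Dirichlet integral at least $2\pi|\nu||f_\nu|^2$ in the pad. In the annulus it has exactly $2\pi|\nu|\coth(|\nu|\ln1.1)|f_\nu|^2$. Hence

$$\|\nabla\tilde\phi\|^2\le(1+\coth\ln1.1)\|\tilde{\mathbf J}\|^2\le11.53\,\|\tilde{\mathbf J}\|^2 .$$

On the pads, $\|\phi\|^2\le0.295R^2\|\tilde{\mathbf J}\|^2$. This follows from the disk's Neumann eigenvalue $(1.84118/R)^2$ for $\nu\ne0$ and its larger Dirichlet eigenvalue for $\nu=0$. Each radial profile in the annulus is at most 1, so the annuli add at most $0.21\pi R^2\sum|f_\nu|^2\le0.105R^2\|\tilde{\mathbf J}\|^2$. In total, $\|\tilde\phi\|^2\le0.4R^2\|\tilde{\mathbf J}\|^2$.

*Extension in height.* Expand $\tilde\phi$ in Dirichlet eigenfunctions of $\mathcal D$. Continue each component as $\cosh q(z+t)/\cosh qt$ through the substrate, and harmonically to zero across each vacuum gap. Per unit amplitude, this contributes at most

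$$\epsilon q\tanh qt+2q\coth qh\le(\epsilon+2)q+2/h$$

to $\int\epsilon_r|\nabla\Phi|^2$, where $\Phi$ is the resulting potential. This potential vanishes on the walls and obeys

$$\int\epsilon_r|\nabla\Phi|^2\le(\epsilon+2)\|\tilde\phi\|\|\nabla\tilde\phi\|+\frac2h\|\tilde\phi\|^2\le\Lambda\|\tilde{\mathbf J}\|^2 .$$

The Cauchy–Schwarz inequality for the electrostatic energy now gives

$$\|\tilde{\mathbf J}\|^2=-\int\tilde\phi\;\nabla\cdot\mathbf J\le\sqrt{S[\mathbf J]}\,\sqrt{\epsilon_0\Lambda}\,\|\tilde{\mathbf J}\| .$$

With Eq. (B1), this yields $L_0[\tilde{\mathbf J}]\le b\Lambda S[\mathbf J]/(2c^2)$, which is Eq. (10).

## Appendix C: Loss integrals

*Lower bound on $\Delta$.* At fixed $q$, $\Delta$ is an entire function of $k^2$ of order $\frac12$. Its zeros $k_i(q)^2$ are Sturm–Liouville eigenvalues and are real and simple. Hadamard's theorem gives

$$\Delta(q,k)=\Delta(q,0)\prod_i\big(1-k^2/k_i(q)^2\big).$$

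If $M_{12}=0$, then $M_{11}M_{22}=1$ and $|\Delta|\ge1$. An eigenvalue branch therefore cannot switch between dark and bright as $q$ varies. It follows that $k_i(q)\ge k_i(0)\ge k_c$, and so $\Delta(q,k)\ge\Delta(q,0)\Delta_0(k)$ for $k<k_c$.

Equation (7) at $k=0$, together with $(x+y)^2\ge4xy$, then gives

$$\Delta\ge\Delta_0\cosh qb\ge\Delta_0\cosh qh\cosh qt,\qquad \Delta_{\rm TM}^2\ge\tfrac12\epsilon\,\Delta_0^2\sinh2qh\,\sinh2qt. \tag{C1}$$

The first bound holds for both polarizations. The product formula also gives $\Delta_0\ge1-k^2b(h+\epsilon t)/2$. At 5 GHz, $\Delta_0^2\ge0.9579$ in design A and $\Delta_0^2\ge0.8958$ in design B.

*Bound on the current.* In the unbounded stack, $j$ is the longitudinal (TM) or transverse (TE) Fourier component of $\mathbf J$, and sums over components become $\int q\,dq\,d\theta/4\pi^2$. Minkowski's integral inequality gives, for each polarization,

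$$\int_0^{2\pi}|j(q,\theta)|^2d\theta\le\pi\Big(\int|\mathbf J|\Big)^2=2\pi W\ell^2/L. \tag{C2}$$

*Conductors.* By Eq. (14), each wall carries the current $|\alpha|=|j|/(2\Delta)$. Summing over two walls and two polarizations gives

$$\Gamma_{\rm cond}\le\frac{R_s\ell^2}{4\pi L\Delta_0^2}\int_0^\infty\frac{q\,dq}{\cosh^2qb}.$$

The integral equals $\ln2/b^2$.

*Cover.* Here $p_{\rm cover}=\epsilon_0\epsilon\int_{\rm cover}|\mathbf E|^2/(2W)$. At distance $s$ from the lid, $|\psi|=|\alpha\cosh\kappa_1s|$. By Eqs. (4) and (5), $\epsilon_0\epsilon|\mathbf E|^2$ equals $|\alpha|^2/(\omega^2\epsilon_0\epsilon)$ times

$$q^2|\cosh\kappa_1s|^2+|\kappa_1\sinh\kappa_1s|^2\ \ (\text{TM}),\qquad \epsilon^2k^4\,|\kappa_1^{-1}\sinh\kappa_1s|^2\ \ (\text{TE}).$$

Either $0\le\kappa_1\le q$, or $\kappa_1$ is imaginary with $|\kappa_1|^2\le\epsilon k^2$. In both cases, the integrals over $0<s<t$ are at most

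$$\tfrac12q\sinh2qt+Y\ \ (\text{TM}),\qquad Y\ \ (\text{TE}),\qquad Y=\tfrac13\epsilon^2k^4t^3\cosh^2qt .$$

Use the second bound of Eq. (C1) for the first term, and the first bound for $Y$. This gives

$$p_{\rm cover}\le\frac{\mathcal V}{16\pi\epsilon^2\Delta_0^2}\int_0^\infty\frac{q^2\,dq}{\sinh2qh}+\frac{\epsilon k^4t^3\mathcal V}{24\pi\Delta_0^2}\int_0^\infty\frac{q\,dq}{\cosh^2qh}.$$

The integrals are $7\zeta(3)/(16h^3)$ and $\ln2/h^2$, so the right side is $p_1+p_2$.

*Oxides.* The normal displacement field on each wall is $q|\alpha|/\omega$ and is purely TM. Using $\sinh2qt\ge2qt$ in Eq. (C1) gives

$$p_{\rm ox}\le\frac{2t_{\rm ox}}{\epsilon_{\rm ox}}\,\frac{\mathcal V}{4\pi}\int_0^\infty\frac{q^3\,dq}{4\Delta_{\rm TM}^2}\le\frac{2\epsilon\,t_{\rm ox}}{\epsilon_{\rm ox}t}\,p_1 .$$

## Appendix D: Tolerance bounds

Each half is a two-layer guide with its own $h$, $t$, and $\bar b=h+t/\epsilon$. In this appendix, $\beta$ and $\psi$ refer to one half. Integrating Eq. (4) gives $\beta^2\int\psi/\epsilon_r=k^2\int\psi$, so $k^2<\beta^2<\epsilon k^2$.

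The profile rises monotonically from $\psi_v$ at the vacuum end to $\psi_d=\varrho\,\psi_v$ at the dielectric end. With $\kappa_0^2=\beta^2-k^2$ and $\kappa^2=\epsilon k^2-\beta^2\le(\epsilon-1)k^2$, continuity at the interface gives

$$\varrho=\frac{\cosh\kappa_0h}{\cos\kappa t},\qquad \kappa_0\tanh\kappa_0h=\frac{\kappa}{\epsilon}\tan\kappa t .$$

At 5 GHz, for all dimensions within tolerance in either design, these relations give $\kappa t<0.094$ and $\kappa_0h<0.071$. Hence $\varrho<1.01$.

The normalization and the integral identity above give

$$\psi_v^2\le1/\bar b\le\psi_d^2,\qquad \beta^2-k^2\le\varrho\,k^2(1-\epsilon^{-1})\,t/\bar b .$$

The value $\beta^2$ is the maximum of $\int(k^2\psi^2-\psi'^2/\epsilon_r)\big/\int\psi^2/\epsilon_r$. Moving an end of the interval, where $\psi'=0$, gives

$$\frac{\partial\beta^2}{\partial h}=-(\beta^2-k^2)\psi_v^2,\qquad \frac{\partial\beta^2}{\partial t}=\Big(k^2-\frac{\beta^2}{\epsilon}\Big)\psi_d^2 .$$

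Integrating from the dimensions of one half to those of the other, with $\varrho$ replaced by 1.01, yields

$$|\beta_+^2-\beta_-^2|\le k^2(1-\epsilon^{-1})\Big(\frac{\varrho\,t_{\max}|h_+-h_-|}{\bar b_{\min}^2}+\frac{\varrho^2|t_+-t_-|}{\bar b_{\min}}\Big).$$

The circuit lies at the dielectric end of the lower half and the vacuum end of the upper half, so $1/[\psi_+(0)\psi_-(0)]\le\varrho\,\bar b_{\max}$.

Take $|h_+-h_-|\le20$ µm, $|t_+-t_-|\le2$ µm, and $t_{\max}=0.276$ mm. In design A, $0.7389<\bar b/\text{mm}<0.7592$ and the mismatch is at most $0.0119\,k^2$. In design B, $1.7389<\bar b/\text{mm}<1.7592$ and it is at most $0.00276\,k^2$. Equation (16) then gives the leakage entries of Table II.
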